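\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}
\newcommand\cZ{{\mathcal Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Rational functions with summable coefficients]{Rational functions with absolutely convergent Taylor series in the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the rational functions of two variables whose Taylor coefficients lie in $\ell^r$, $1\le r<\infty$, or tend to zero. For $r=1$ this is a necessary and sufficient condition for the stability of a two-dimensional recursive filter.
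\end{abstract}

\maketitle

\section{Introduction}

A rational function of one variable has summable Taylor coefficients exactly when it has no poles in the closed unit disc. In two variables a zero of the numerator can compensate for a zero of the denominator on the torus. Goodman \cite{Go} observed in 1977 that the first of the functions
\begin{equation}\label{goodman}
\frac{(1-z)^8(1-w)^8}{2-z-w},\qquad \frac{(1-z)(1-w)}{2-z-w}
\end{equation}
has summable coefficients and the second does not. Deciding which case occurs is the stability problem for recursive filters with nonessential singularities of the second kind; see \cite{Bo}.

The aim of this paper is to solve that problem for all rational functions of two variables. Dautov \cite{Da} showed that for a special class of denominators summability is equivalent to continuity on the closed bidisc, and conjectured that this is always so. Roytman, Swamy and Eichmann \cite{RSE} studied simple singularities by means of resultants. The strongest general result known to us is due to Tsikh \cite{Ts}: a H\"older condition with exponent $1/2$ implies summability, and no smaller exponent does. This refutes the conjecture, but Tsikh's condition is not necessary. Square summability and $L^p(\TT^2)$ integrability were analysed by Knese \cite{Kn1,Kn2}, and boundedness by Bickel, Knese, Pascoe and Sola \cite{BKPS} and Koll\'ar \cite{Ko}. We know of no earlier criterion for summability that applies to every denominator.

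We borrow the method by which Kosi\'nski and Vavitsas \cite{KV} described the cyclic polynomials in Dirichlet-type spaces of the ball. Near a boundary zero the denominator is split into Puiseux branches, whose first terms are restricted by the absence of interior zeros. The boundary zero set is then finite or contains an analytic curve, and the function is studied through its radial dilations. Here the dilations are integrated along the real parts of the branches, which gives necessary conditions. A residue computation over groups of branches shows that these conditions suffice. The answer depends on the curvature of the branches, except when $r=2$.

\subsection{Coefficient spaces and recursive filters}
Let $\DD$ be the unit disc and $\TT$ the unit circle. Let $p,q\in\CC[z,w]$ be coprime, put $f=q/p$, and write $\cZ(p)$ for the zero set of $p$. Our standing assumption is
\begin{equation}\label{stable}
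\cZ(p)\cap(\TT\times\DD)=\emptyset .
\end{equation}
On $\TT\times\DD$ we then have
$$f(z,w)=\sum_{l\ge0}g_l(z)w^l,\qquad g_l(z)=\sum_{k\in\ZZ}a_{kl}z^k .$$
Convolution with $a=(a_{kl})$ is the filter with transfer function $f$. It maps bounded inputs to bounded outputs if and only if $a\in\ell^1$. Throughout, $1\le r\le\infty$, and \emph{for $r=\infty$ the statement $a\in\ell^r$ means that $a\in c_0$}.

Assumption \eqref{stable} involves no loss for Taylor series. If $q/p$ has bounded Taylor coefficients, then $p$ has no zeros in $\DD^2$. Hence $p(zw,w)$ satisfies \eqref{stable}. It is coprime to $q(zw,w)$, because a common irreducible factor could only be $w$, and $p(0,0)\neq0$. The substitution merely rearranges the nonzero coefficients, and it turns radial dilation into dilation in $w$. By Hurwitz's theorem the substitution is not needed unless $p$ has a factor $z-\zeta$ with $\zeta\in\TT$.

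\subsection{Branches and jets}
Fix $(\zeta,\eta)\in\cZ(p)\cap\TT^2$ and put
$$P(x,y)=p(\zeta e^{ix},\eta e^{iy}),\qquad F(x,y)=f(\zeta e^{ix},\eta e^{iy}).$$
Since $P(0,\cdot)\not\equiv0$, the theorems of Weierstrass and Puiseux (see \cite{Lo}) give, near the origin,
\begin{equation}\label{factor}
P(x,y)=V(x,y)\prod_j\bigl(y-\varphi_j(x)\bigr).
\end{equation}
Here $V$ is holomorphic and zero-free, and the \emph{branches} $\varphi_j$ are finitely many convergent Puiseux series vanishing at $0$. A branch is \emph{real} if it is a power series in $x$ with real coefficients, and \emph{simple} if it occurs once in \eqref{factor}.

For a real power series $\gamma$, let $\kappa(\gamma)$ be the least degree $\ge2$ of a nonzero term. If there is no such term, $\kappa(\gamma)=\infty$, and $t^\infty=0$ for $0<t<1$. We call $\gamma$ \emph{curved} if $\kappa(\gamma)<\infty$.

Let $m\ge1$ be an integer and $\gamma$ a real polynomial of degree less than $m$. The pair $J=(\gamma,m)$ is a \emph{jet} of $p$ at $(\zeta,\eta)$ if $\varphi_j=\gamma+O(x^m)$ for some $j$. We then say that $\varphi_j$ \emph{passes through} $J$. For a jet we expand
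\begin{equation}\label{expand}
F\bigl(x,\gamma(x)+ux^m\bigr)=\sum_{n\ge n_0}x^nF_n(u).
\end{equation}
The $F_n$ are rational functions of $u$ (Lemma~\ref{jets}). Define two integers:
$$\nu(J)=\min\{n:\ F_n\text{ is not a polynomial}\},\qquad b(J)=\bigl(m-\kappa(\gamma)\bigr)_+ .$$
The first measures the size of the singular part of $F$ in the horn $|y-\gamma(x)|\lesssim|x|^m$. The second measures how much the horn bends: its part with $|x|\asymp t$ splits into about $t^{-b/2}$ nearly straight pieces.

\subsection{Main result}
For a jet $J=(\gamma,m)$ put
$$E_r(J)=\nu(J)+(m+1)\Bigl(1-\frac1r\Bigr)+b(J)\Bigl(\frac12-\frac1r\Bigr).$$
Below, branches and jets are taken at all points of $\cZ(p)\cap\TT^2$.

\begin{theorem}\label{main}
Let $p,q$ be coprime and let $p$ satisfy \eqref{stable}.
\begin{enumerate}
\item If $\cZ(p)\cap\TT^2$ is empty or finite, then $a\in\ell^r$ if and only if $E_r(J)>0$ for every jet $J$.
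\item If $\cZ(p)\cap\TT^2$ is infinite and $r\le4$, then $a\notin\ell^r$.
\item If $\cZ(p)\cap\TT^2$ is infinite and $r>4$, then $a\in\ell^r$ if and only if every real branch is simple and curved and $E_r(J)>0$ for every jet $J$.
\end{enumerate}
In particular, the filter is stable if and only if $p$ has finitely many zeros on $\TT^2$ and $\nu(J)>b(J)/2$ for every jet $J$.
\end{theorem}

In case (1) there are finitely many jets. The test then amounts to finitely many linear equations for the Taylor coefficients of $q$ at the boundary zeros.

In Section~\ref{sec:cont} we use Theorem~\ref{main} to determine the denominators for which Dautov's conjecture holds. In Section~\ref{sec:higher} we show that in $n$ variables the critical H\"older exponent is $(n-1)/2$.

\section{The zero set of a polynomial non-vanishing in $\TT\times\DD$}

We first describe the branches. For polynomials without zeros in the bidisc the next lemma is known \cite{Kn1,BKPS}. We include the short proof because \eqref{stable} is a weaker hypothesis.

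\begin{lemma}\label{branch}
A branch that is not real has the form
$$\varphi_j(x)=\gamma_j(x)+c_jx^{m_j}+o(x^{m_j}),$$
where $m_j\ge2$ is even, $\gamma_j$ is a real polynomial of degree less than $m_j$, and $\im c_j<0$. The set $\cZ(p)\cap\TT^2$ is infinite if and only if $p$ has a real branch at some point.
\end{lemma}

\begin{proof}
Let $cx^\theta$ be the first term of $\varphi_j$ whose exponent is not an integer or whose coefficient is not real. By \eqref{stable}, every determination of $\varphi_j$ has non-positive imaginary part for small real $x$. Taking $x=se^{i\pi n}$ with $s\to0^+$, we get $\im(ce^{i\pi n\theta})\le0$ for all $n\in\ZZ$.

The numbers $e^{i\pi n\theta}$ form a finite group. Its order cannot exceed $2$, since a regular polygon centred at $0$ does not lie in the closed lower half-plane. Order $2$ would make $\theta$ an odd integer and $c$ real, against the choice of the term. So $\theta$ is an even integer and $\im c<0$.

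A real branch gives a curve of zeros on $\TT^2$. If there are no real branches, every zero on $\TT^2$ is isolated, and compactness leaves finitely many.
\end{proof}

Every branch passes through the jet $(0,1)$. If $\varphi_j$ passes through $J=(\gamma,m)$, Lemma~\ref{branch} shows that $(\varphi_j-\gamma)/x^m$ has a limit $u_j$ at $0$, with $\im u_j\le0$. Let $U_J$ be the set of these limits. There are two possibilities.
\begin{itemize}
\item If $u_j$ is real, then $\varphi_j$ passes through $(\gamma+u_jx^m,m+1)$. We call $J$ the \emph{parent} of this jet.
\item If $u_j$ is not real, then $m=m_j$ is even. We say that $\varphi_j$ \emph{ends} at $J$.
\end{itemize}
The curves $y=\gamma(x)+ux^m$ are of the kind used to test boundedness in \cite{BKPS,Ko}.

\begin{lemma}\label{jets}
The functions $F_n$ in \eqref{expand} are rational, with poles in $U_J$, and $\nu=\nu(J)$ is finite. As $x\to0$ in $\CC$,
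\begin{equation}\label{polar}
F\bigl(x,\gamma(x)+ux^m\bigr)=\Pi_J(x,u)+x^\nu F_\nu(u)+O(|x|^{\nu+1})
\end{equation}
uniformly on compact subsets of $\CC\setminus U_J$, where $\Pi_J=\sum_{n<\nu}x^nF_n$ is a polynomial in $u$.
\end{lemma}

\begin{proof}
After the substitution $y=\gamma(x)+ux^m$, the numerator and denominator of $F$ are entire in $(x,u)$. Their Taylor coefficients in $x$ are polynomials in $u$. If $\varphi_j$ does not pass through $J$, then by Lemma~\ref{branch} the leading term of $\gamma-\varphi_j$ has an integer exponent less than $m$. So \eqref{factor} gives
\begin{equation}\label{PJ}
P\bigl(x,\gamma(x)+ux^m\bigr)=x^dP_J(x,u),\qquad P_J(0,u)=c\prod(u-u_j).
\end{equation}
Here $P_J$ is entire, $c\ne0$, and the product is over the branches through $J$. Dividing by $P_J$ yields \eqref{expand}, with uniform convergence on compact sets off $U_J$ for small $x\neq0$.

Suppose all $F_n$ were polynomials. Then the integral of $u^jF(x,\gamma(x)+ux^m)$ over a large circle would vanish for all $j\ge0$ and small $x\ne0$, so there would be no poles inside. Thus $q$ would vanish along a branch of $p$, which coprimality forbids.
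\end{proof}

\section{Summability via residues}\label{sec:suff}

This section contains the positive half of Theorem~\ref{main}.

\begin{theorem}\label{suff}
Suppose that $E_r(J)>0$ for every jet. If $p$ has real branches, suppose also that they are simple and curved and that $r>4$. Then $a\in\ell^r$.
\end{theorem}

We need a standard consequence of van der Corput's lemma. The latter says that if $|\psi''|\ge B$ on an interval, then $|\int Ae^{i\psi}|\le CB^{-1/2}(\|A\|_\infty+\|A'\|_1)$ on that interval \cite[Ch.~VIII, \S1.2]{St}.

\begin{lemma}\label{osc}
Let $\gamma$ be a convergent real power series and $\kappa=\kappa(\gamma)$. There are $t_0,C>0$ such that, for $0<t\le t_0$, $\lambda\in\RR$ and $A\in C^2(\RR)$ supported in $\{1/2\le|s|\le2\}$,
$$\Bigl\|\int A(x/t)e^{-i\lambda\gamma(x)-ikx}\,dx\Bigr\|_{\ell^r(k\in\ZZ)}\le C\|A\|_{C^2}\,t^{1-\frac1r}\bigl(1+|\lambda|t^\kappa\bigr)^{\frac1r-\frac12}.$$
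\end{lemma}

\begin{proof}
Let $\|A\|_{C^2}=1$, $B=1+|\lambda|t^\kappa$ and $\tau=t(k+\lambda\gamma'(0))$. After the change of variable $x=ts$, the phase is $\tau s+\lambda t^\kappa\psi_t(s)$ up to sign and a constant. The second term is absent if $\kappa=\infty$. Otherwise, on $\{1/2\le|s|\le2\}$ and for small $t$, the functions $\psi_t$ are bounded in $C^3$ and $|\psi_t''|\ge c>0$.

Hence the integral is always $O(tB^{-1/2})$. If $|\tau|\ge C_1B$ with $C_1$ large, two integrations by parts show that it is $O(t\tau^{-2})$. These $k$ contribute $O(t^{1-1/r}B^{1/r-2})$ to the norm, and there are $O(B/t)$ other values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
\emph{Step 1: localization.} Each row $(a_{kl})_k$ decays rapidly, so we may ignore finitely many $l$. Multiplication by a smooth function of $x$ acts on Fourier coefficients as convolution with a summable sequence. By a partition of unity it is therefore enough to find, for each $\zeta\in\TT$, a smooth cutoff $\chi$ equal to $1$ near $0$ such that the Fourier coefficients of $\chi(x)g_l(\zeta e^{ix})$ form an $\ell^r$ sequence in $(k,l)$.

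Choose $\rho>1$ so that $p(\zeta,\cdot)$ has no zeros in $1<|w|\le\rho$. For small real $x$, Cauchy's theorem gives
$$g_l(\zeta e^{ix})=\frac1{2\pi i}\oint_{|w|=\rho}\frac{f(\zeta e^{ix},w)}{w^{l+1}}\,dw-\frac1{2\pi}\sum_\eta\eta^{-l}G_l^\eta(x).$$
The sum is over the zeros $\eta\in\TT$ of $p(\zeta,\cdot)$, and
$$G_l^\eta(x)=\oint F(x,y)e^{-ily}\,dy,$$
the integral being over a small fixed circle around $y=0$. The first term is $O(\rho^{-l})$ together with its derivatives in $x$, so it is harmless. We fix $\eta$ and write $G_l=G_l^\eta$. These functions are holomorphic in a disc around $x=0$ that does not depend on $l$.

\emph{Step 2: dyadic decomposition.} Choose an integer $m_*\ge2$ larger than all $m_j$ and larger than $\kappa(\varphi)$ for every real branch $\varphi$. Take it so large that different real branches differ in a term of degree less than $m_*$. Only the finitely many jets with $m\le m_*$ will be used. Let $E>0$ be the minimum of $E_r$ over them. Fix $0<\delta_0\le\min(1,E/m_*)$, with $\delta_0\le1/2-2/r$ if there is a real branch.

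Let $\chi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $A(s)=\chi_0(s)-\chi_0(2s)$. Let $t_0$ be a small power of $2$ and $\chi(x)=\chi_0(x/t_0)$. For dyadic $\Lambda\ge1/t_0$,
$$\chi(x)=\chi_0(2\Lambda x)+\sum_{1/\Lambda\le t\le t_0}A(x/t),$$
where $t$ runs over powers of $2$. For functions $v_l$, let $\|v_l\|_\Lambda$ be the $\ell^r$ norm of $\int v_l(x)e^{-ikx}dx$ over $k\in\ZZ$ and $\Lambda\le l<2\Lambda$. We shall prove
\begin{equation}\label{goal}
\|\chi_0(2\Lambda x)G_l\|_\Lambda\le C\Lambda^{-\delta_0},\qquad \|A(x/t)G_l\|_\Lambda\le C\Lambda^{-\delta_0},
\end{equation}
with $C$ independent of $t$ and $\Lambda$. Then $\|\chi G_l\|_\Lambda\le C\Lambda^{-\delta_0}\log\Lambda$, and summation over $\Lambda$ proves the theorem.

\emph{Step 3: the central piece.} Let $J=(0,1)$ and $\nu=\nu(J)$. Fix $R$ larger than the moduli of the points of $U_J$, for all the jets in use. For $|x|=2/\Lambda$,
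$$G_l(x)=x\oint_{|u|=R}\bigl(F(x,ux)-\Pi_J(x,u)\bigr)e^{-ilux}\,du=O(\Lambda^{-\nu-1})$$
by \eqref{polar}. The maximum principle gives the same bound for $|x|\le2/\Lambda$. By Cauchy's estimates and two integrations by parts, the Fourier coefficients of $\chi_0(2\Lambda x)G_l$ are $O(\Lambda^{-\nu-2}(1+|k|/\Lambda)^{-2})$. So its norm is $O(\Lambda^{-\nu-2+2/r})=O(\Lambda^{-E_r(J)})$. This is the first bound in \eqref{goal}.

\emph{Step 4: the other pieces.} Write $\Lambda=t^{-\mu}$, so that $\mu\ge1$, and let $n=\lfloor\mu\rfloor$. Let $D_t$ be the complex $\epsilon t$-neighbourhood of $\{x\in\RR:t/2\le|x|\le2t\}$, with $\epsilon>0$ small and fixed. If $B_l$ is holomorphic in $D_t$, Cauchy's estimates and Lemma~\ref{osc} give
\begin{equation}\label{block}
\|A(x/t)B_le^{-il\gamma}\|_\Lambda\le C\Lambda^{\frac1r}t^{1-\frac1r}\bigl(1+\Lambda t^{\kappa(\gamma)}\bigr)^{\frac1r-\frac12}\sup_{l,\,D_t}|B_l| .
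\end{equation}
Consider in particular a jet $J=(\gamma,m)$ with $m\le\mu$, and put $X=\Lambda t^m\ge1$. If $\gamma$ is curved, then $1+\Lambda t^{\kappa(\gamma)}\asymp Xt^{-b(J)}$. So if $|B_l|\le Kt^{\nu(J)+m}$, the right side of \eqref{block} is at most
\begin{equation}\label{block2}
\begin{cases}CKt^{E_r(J)}X^{2/r-1/2}&\text{if $\gamma$ is curved},\\ CKt^{E_r(J)}X^{1/r}&\text{otherwise}.\end{cases}
\end{equation}
Note also that $t^EX^{-\delta_0}\le(t^m/X)^{\delta_0}=\Lambda^{-\delta_0}$.

The function $G_l/2\pi i$ is the sum of the residues of $Fe^{-ily}$ at the points $y=\varphi_j(x)$. We split the branches into boundedly many groups, of the three types below. Every branch belongs to exactly one group.

\smallskip
\emph{(a) The branches that end at a given jet $J=(\gamma,m)$, $m\le n$, with a given limit $u_0$.} Their contribution to $G_l$ is $B_le^{-il\gamma}$, where
$$B_l(x)=x^m\oint_{|u-u_0|=\epsilon}\bigl(F(x,\gamma(x)+ux^m)-\Pi_J(x,u)\bigr)e^{-ilux^m}\,du .$$
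Since $m$ is even and $\im u_0<0$, we have $\im(ux^m)\le-ct^m$ for $u$ on the contour and $x\in D_t$, provided $\epsilon$ is small. By \eqref{polar}, $|B_l|\le Ct^{\nu(J)+m}e^{-cX}$. So \eqref{block2} bounds the norm by $Ct^EX^{-\delta_0}\le C\Lambda^{-\delta_0}$.

\smallskip
\emph{(b) If $n<m_*$: the branches through a given jet $J=(\gamma,n+1)$.} Let $J'=(\gamma',n)$ be its parent, so that $\gamma=\gamma'+u_0x^n$. The contribution is $B_le^{-il\gamma}$, where
$$B_l(x)=\sum_{j\ge0}\frac{(-il)^j}{j!}M_j(x),\qquad M_j(x)=\oint F(x,\gamma(x)+v)\,v^j\,dv .$$
The contour may be either $|v|=R|x|^{n+1}$ or $|v|=\epsilon|x|^n$, because for small $t_0$ each of them encloses exactly the branches through $J$.

On the first contour put $v=ux^{n+1}$ and apply \eqref{polar} for $J$. On the second put $v=(u-u_0)x^n$ and apply \eqref{polar} for $J'$. The polynomial parts integrate to zero, so on $D_t$
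\begin{equation}\label{moments}
|M_j|\le C^{j+1}t^{\nu(J)+(n+1)(j+1)},\qquad |M_j|\le C^{j+1}t^{\nu(J')+n(j+1)},
\end{equation}
with $C$ independent of $j$. Let $\theta=\mu-n$ and $\bar\nu=\theta\nu(J)+(1-\theta)\nu(J')$. The geometric mean of the two bounds, with weights $\theta$ and $1-\theta$, is $C^{j+1}t^{\bar\nu}\Lambda^{-j-1}$. As $l<2\Lambda$, it follows that $|B_l|\le Ct^{\bar\nu}/\Lambda$.

By \eqref{block} the norm is at most $Ct^{e(\mu)}$, where
$$e(\mu)=\bar\nu+(\mu+1)\Bigl(1-\frac1r\Bigr)+\bigl(\mu-\kappa(\gamma)\bigr)_+\Bigl(\frac12-\frac1r\Bigr).$$
Since $\kappa(\gamma)$ is an integer or infinite, $(\mu-\kappa(\gamma))_+$ is affine on $[n,n+1]$. Its values at the endpoints are $b(J')$ and $b(J)$. Therefore
$$e(\mu)=\theta E_r(J)+(1-\theta)E_r(J')\ge E,$$
and $t^E\le\Lambda^{-\delta_0}$ because $\mu<m_*$.

\smallskip
\emph{(c) If $n\ge m_*$: a single real branch $\varphi$.} It is the only branch through a jet $J=(\gamma,m_*)$, and $\kappa(\varphi)=\kappa(\gamma)<\infty$. Being simple, it contributes $M_0(x)e^{-il\varphi(x)}$, where $M_0$ is the moment of order zero for $J$. As in \eqref{moments}, $|M_0|\le Ct^{\nu(J)+m_*}$. We apply \eqref{block} with $\varphi$ in place of $\gamma$. The computation leading to \eqref{block2} bounds the norm by $Ct^EX^{2/r-1/2}\le C\Lambda^{-\delta_0}$.

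\smallskip
Adding the groups proves the second bound in \eqref{goal}.
\end{proof}

\section{Non-summability via radial dilations}

It remains to show that none of the hypotheses of Theorem~\ref{suff} can be dropped.

\begin{theorem}\label{nec}
If $a\in\ell^r$, then $E_r(J)>0$ for every jet. If moreover $p$ has a real branch, then that branch is simple and curved, and $r>4$.
\end{theorem}

Replacing $y$ by $y+i\delta$ is the dilation $w\mapsto e^{-\delta}w$. If $a\in\ell^r$, the dilations converge in $\ell^r$. The next lemma turns this into an estimate along curves.

\begin{lemma}\label{dil}
Let $a\in\ell^r$. Let $\gamma$ be a convergent real power series, $\kappa=\kappa(\gamma)$, $N\ge1$ an integer and $\chi\in C_c^\infty(1/2,2)$. As $\delta\to0^+$,
$$\int\chi(x/t)\,\delta^N(\partial_y^NF)\bigl(x,\gamma(x)+i\delta\bigr)\,dx=o\Bigl(t^{\frac1r}\delta^{\frac1r-1}\bigl(1+t^\kappa/\delta\bigr)^{\frac12-\frac1r}\Bigr)$$
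uniformly for $0<t\le t_0$, where $t_0$ is as in Lemma~\ref{osc}.
\end{lemma}

\begin{proof}
Put $\omega(\sigma)=\sigma^{N/2}e^{-\sigma/2}$ and $I_{kl}=\int\chi(x/t)e^{ikx+il\gamma(x)}dx$. The integral equals
$$i^N\sum_{k\in\ZZ}\sum_{l\ge1}\omega(l\delta)^2a_{kl}\zeta^k\eta^lI_{kl}.$$
Let $r'$ be the conjugate exponent. By H\"older's inequality, the modulus of the sum is at most $\|\omega(l\delta)a_{kl}\|_r\,\|\omega(l\delta)I_{kl}\|_{r'}$. The first factor tends to $0$, because $\omega$ is bounded and $\omega(0)=0$. For $r=\infty$ this uses $a\in c_0$.

By Lemma~\ref{osc}, the $\ell^{r'}$ norm of $(I_{kl})_k$ is at most $Ct^{1/r}(1+lt^\kappa)^{1/2-1/r}$. With $\sigma=l\delta$, the ratio $(1+lt^\kappa)/(1+t^\kappa/\delta)$ lies between $1$ and $\sigma$. Also $|1/2-1/r|\le1/2$ and $\omega(\sigma)\max(\sigma,1/\sigma)^{1/2}\le Ce^{-\sigma/4}$. Finally, the $\ell^{r'}$ norm of $(e^{-l\delta/4})_l$ is $O(\delta^{1/r-1})$. These bounds give the required estimate for the second factor.
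\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Let $J=(\gamma,m)$ be a jet, $\nu=\nu(J)$ and $b=b(J)$. Choose $N\ge1$ larger than the degree of $\Pi_J$ in $u$. Take $\delta=t^m$ and $x=ts$ with $1/2\le s\le2$. The point $y=\gamma(x)+i\delta$ corresponds to $u=is^{-m}$. This stays in a compact subset of the upper half-plane, hence away from $U_J$. By Cauchy's estimates we may differentiate \eqref{polar} in $u$, and we obtain
$$\delta^N(\partial_y^NF)\bigl(x,\gamma(x)+i\delta\bigr)=t^\nu s^{\nu-mN}F_\nu^{(N)}(is^{-m})+O(t^{\nu+1}).$$
Since $F_\nu$ is not a polynomial, $F_\nu^{(N)}$ is a nonzero rational function. For a suitable $\chi$ the integral in Lemma~\ref{dil} is therefore asymptotic to $ct^{\nu+1}$ with $c\neq0$. As $1+t^{\kappa(\gamma)-m}\asymp t^{-b}$, the lemma gives
$$t^{\nu+1}=o\bigl(t^{1/r-m(1-1/r)-b(1/2-1/r)}\bigr),\qquad t\to0^+ .$$
This says that $E_r(J)>0$.

Now let $\varphi$ be a real branch of multiplicity $e$. Fix $t$ so small that, for $t/2\le x\le2t$, the point $(x,\varphi(x))$ lies on no branch different from $\varphi$ and is not a zero of the numerator. On this interval $v^eF(x,\varphi(x)+v)$ is holomorphic in $v$ near $0$ and does not vanish at $v=0$. So
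$$\delta\,(\partial_yF)\bigl(x,\varphi(x)+i\delta\bigr)=c(x)\delta^{-e}+O(\delta^{1-e}),$$
with $c$ continuous and zero-free.

Choose $\chi$ with $\int\chi(x/t)c(x)\,dx\ne0$. Apply Lemma~\ref{dil} with $\gamma=\varphi$, $N=1$ and this fixed $t$. If $\varphi$ is not curved, we get $e<1-1/r$, which is impossible. If it is curved, we get $e<3/2-2/r$, which forces $e=1$ and $r>4$.
\end{proof}

Theorem~\ref{main} follows from Theorems~\ref{suff} and~\ref{nec} and Lemma~\ref{branch}.

\section{Continuity and absolute convergence}\label{sec:cont}

We now compare the criterion with continuity. Suppose $f$ extends continuously to $\TT^2$, and let $u$ be real and not in $U_J$. Letting $x\to0$ in \eqref{expand} shows that $F_n=0$ for $n<0$ and that $F_0$ is constant. Hence $\nu(J)\ge1$ for every jet.

If $f$ is H\"older continuous with exponent $\alpha\le1$, comparing two real values of $u$ shows that $F_n$ is constant for $n<\alpha m$. So $\nu(J)\ge\alpha m$. Since $b(J)<m$, and since a bounded $f$ has no real branches, Tsikh's sufficient condition $\alpha=1/2$ follows from Theorem~\ref{main}.

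\begin{corollary}\label{dautov}
Suppose that the only zeros of $p$ in $\overline\DD^2$ are finitely many points of $\TT^2$. The following are equivalent.
\begin{enumerate}
\item For every polynomial $q$, if $q/p$ extends continuously to $\overline\DD^2$, then its Taylor coefficients are summable.
\item Every jet of $p$ satisfies $b(J)\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2), and write $q/p$ in lowest terms. The jets of the new denominator are jets of $p$, and $\nu\ge1>b/2$ for each of them. So (1) holds.

Suppose that (2) fails. Follow a branch through a jet with $b\ge2$ until it ends. This gives a jet $J$ with $b(J)\ge2$ and a non-real point $u_0\in U_J$. Let $(n_1,n_2)$ be the bidegree of $p$ and $\tilde p(z,w)=z^{n_1}w^{n_2}\overline{p(1/\bar z,1/\bar w)}$. Then $|\tilde p|=|p|$ on $\TT^2$. The maximum principle, applied in $w$ and then in $z$, gives $|\tilde p|\le|p|$ on $\overline\DD^2$.

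Put $q=\tilde p\prod(z-\zeta)$, the product being over the distinct first coordinates of the zeros of $p$ on $\TT^2$. Then $q/p$ extends continuously to $\overline\DD^2$. By \eqref{PJ}, its expansion at $J$ has $F_n=0$ for $n\le0$ and
$$F_1(u)=c\prod\frac{u-\bar u_j}{u-u_j},\qquad c\ne0 .$$
All the $u_j$ lie in the closed lower half-plane, so $F_1$ has a pole at $u_0$. Hence $J$ is also a jet of the reduced denominator, and $\nu(J)=1\le b(J)/2$. By Theorem~\ref{main} the coefficients are not summable.
\end{proof}

\begin{example}\label{ex}
Suppose that $\partial_wp\neq0$ at a boundary zero and that the only branch $\varphi$ there is not real. Let $(\gamma,K)$ be the jet at which it ends, and let $\sigma$ be the order of vanishing of $q$ along $\varphi$. Then $F$ is the sum of a holomorphic function and $c(x)/(y-\varphi(x))$, where $c$ vanishes to order $\sigma$. So $\nu=\sigma-m$ at the jet of order $m\le K$, and the conditions for $r=1$ at this point reduce to
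$$\sigma>K+\tfrac12\bigl(K-\kappa(\gamma)\bigr)_+ .$$
For $p=2-z-w$ we have $\varphi=-x-ix^2+\cdots$, and the condition is $\sigma\ge3$. This accounts for \eqref{goodman}.

Next, for an integer $L\ge2$ put
$$h_0(z)=z^L-(-4)^{-L}(1-z)^{2L},\qquad h(z)=\frac{2z-i}{2+iz}\,h_0(z).$$
Then $h_0(e^{ix})=e^{iLx}(1-\sin^{2L}(x/2))$, and near $0$ the argument of $h(e^{ix})$ has derivative $L+3/(5-4\sin x)$. By subharmonicity,
\begin{equation}\label{h}
|h(z)|\le|h_0(z)|\le1-4^{-L}|1-z|^{2L},\qquad z\in\overline\DD .
\end{equation}
So both $(1-z)^\sigma/(1-wh_0)$ and $(1-z)^\sigma/(1-wh)$ are continuous on $\overline\DD^2$ when $\sigma>2L$. Both have $K=2L$, but $\kappa=\infty$ for the first and $\kappa=2$ for the second. The first has summable coefficients exactly when $\sigma\ge2L+1$, and the second exactly when $\sigma\ge3L$. For $\sigma=2L+1$ the first function is not H\"older continuous with any exponent above $1/(2L)$. Thus no H\"older exponent is necessary for stability.
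\end{example}

\section{More than two variables}\label{sec:higher}

In $n$ variables, radial dilations still determine the critical smoothness. Let $\mathcal R=\sum z_j\partial_j$ and $\|z\|=\max|z_j|$. For $\alpha>0$, the holomorphic H\"older--Zygmund class $\Lip_\alpha$ consists of the functions holomorphic in $\DD^n$ with $|\mathcal R^Nf(z)|\le C_N(1-\|z\|)^{\alpha-N}$ for all integers $N>\alpha$. For $n=2$ the following statement is contained in \cite{Ts}.

\begin{theorem}\label{higher}
Let $n\ge2$. If $\alpha>(n-1)/2$, every rational function in $\Lip_\alpha$ has summable Taylor coefficients. If $0<\alpha<(n-1)/2$, some rational function in $\Lip_\alpha$ does not.
\end{theorem}

\begin{proof}
Let $f=\sum a_\beta z^\beta\in\Lip_\alpha$ be rational, and take $N>\alpha+1$. For $\zeta\in\TT^n$ the function $v(\lambda)=(\mathcal R^Nf)(\lambda\zeta)$ is rational and has no poles in $\DD$. Its degree is bounded independently of $\zeta$.

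Let $\lambda_0=(1-\delta)e^{iy}$ with $0<\delta\le1/2$. Let $d\ge\delta$ be the smaller of $1/2$ and the distance from $\lambda_0$ to the poles of $v$. The disc $\Delta$ with centre $(1-\delta-d/4)e^{iy}$ and radius $d/8$ lies in $\{|\lambda|\le1-d/8\}$ and within $d/2$ of $\lambda_0$. The modulus of the denominator of $v$ on $\Delta$ is comparable to its modulus at $\lambda_0$, and the numerator has bounded degree. Therefore
$$|v(\lambda_0)|\le C\sup_\Delta|v|\le Cd^{\alpha-N}.$$
There are boundedly many poles, so $\int|v((1-\delta)e^{iy})|^2dy\le C\delta^{2(\alpha-N)+1}$. Integrating over $\zeta$ and taking $\delta=1/\Lambda$, we get
$$\sum_{\Lambda\le|\beta|<2\Lambda}|a_\beta|^2\le C\Lambda^{-2\alpha-1}.$$
This block has $O(\Lambda^n)$ terms, so its $\ell^1$ norm is $O(\Lambda^{(n-1)/2-\alpha})$. The first assertion follows.

For the second, let $h$ be as in Example~\ref{ex} with $L$ large, and put
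$$g=1-z_n\prod_{j<n}h(z_j),\qquad f=\frac1g\prod_{j<n}(1-z_j)^\sigma,\qquad \sigma=L-1+\Bigl\lfloor\frac{2L}{n-1}\Bigr\rfloor .$$
The number $\alpha_L=(n-1)\sigma/(2L)-1$ tends to $(n-1)/2$ as $L\to\infty$. By \eqref{h}, on $\DD^n$ we have $2\ge|g|\ge1-\|z\|$ and $|g|\ge4^{-L}|1-z_j|^{2L}$ for $j<n$. So the derivatives of order $i$ of the numerator are $O(|g|^{\alpha_L+1-i})$, and those of $1/g$ are $O(|g|^{-1-i})$. Hence $|\mathcal R^Nf|\le C|g|^{\alpha_L-N}$, and $f\in\Lip_{\alpha_L}$.

The $\ell^1$ norm of the coefficients of $f$ is $\sum_lS_l^{\,n-1}$, where $S_l$ is the $\ell^1$ norm of the coefficients of $(1-z)^\sigma h^l$. Let $t=l^{-1/(2L)}$ and $\gamma(x)=\arg h(e^{ix})$, so that $\kappa(\gamma)=2$. Take a nonzero $\chi\ge0$ in $C_c^\infty(1/2,2)$. For large $l$, Lemma~\ref{osc} with $r=\infty$ gives
$$ct^{\sigma+1}\le\Bigl|\int\chi(x/t)(1-e^{ix})^\sigma h(e^{ix})^le^{-il\gamma(x)}dx\Bigr|\le CS_l\,t\,(lt^2)^{-1/2}.$$
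Thus $S_l\ge c\,l^{(L-1-\sigma)/(2L)}$. It follows that $S_l^{\,n-1}\ge c/l$, and the series diverges.
\end{proof}

\begin{remark}
For $n\ge3$, Theorem~\ref{higher} is not a characterization, and it leaves the endpoint $\alpha=(n-1)/2$ undecided. The proof of Theorem~\ref{main} uses that the branches are functions of one variable, so that their jets form a tree. We do not know what should replace this tree in three or more variables.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKPS} K. Bickel, G. Knese, J. E. Pascoe and A. Sola, Local theory of stable polynomials and bounded rational functions of several variables, Ann. Polon. Math. \textbf{133} (2024), 95--169.
\bibitem{Bo} N. K. Bose (ed.), Multidimensional systems theory: progress, directions and open problems in multidimensional systems, Reidel, Dordrecht, 1985.
\bibitem{Da} Sh. A. Dautov, On absolute convergence of the series of Taylor coefficients of a rational function of two variables. Stability of two-dimensional recursive digital filters, Soviet Math. Dokl. \textbf{23} (1981), 448--451.
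\bibitem{Go} D. Goodman, Some stability properties of two-dimensional linear shift-invariant digital filters, IEEE Trans. Circuits and Systems \textbf{24} (1977), 201--208.
\bibitem{Kn1} G. Knese, Integrability and regularity of rational functions, Proc. London Math. Soc. \textbf{111} (2015), 1261--1306.
\bibitem{Kn2} G. Knese, Boundary local integrability of rational functions in two variables, preprint, 2024.
\bibitem{Ko} J. Koll\'ar, Bounded meromorphic functions on the complex 2-disc, Period. Math. Hungar. \textbf{88} (2024).
\bibitem{KV} \L. Kosi\'nski and D. Vavitsas, Cyclic polynomials in Dirichlet-type spaces in the unit ball of $\CC^2$, Constr. Approx. \textbf{58} (2023), 343--361.
\bibitem{Lo} S. \L ojasiewicz, Introduction to complex analytic geometry, Birkh\"auser, Basel, 1991.
\bibitem{RSE} L. M. Roytman, M. N. S. Swamy and G. Eichmann, BIBO stability in the presence of nonessential singularities of the second kind in 2-D digital filters, IEEE Trans. Circuits and Systems \textbf{34} (1987), 60--72.
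\bibitem{St} E. M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals, Princeton University Press, Princeton, 1993.
\bibitem{Ts} A. K. Tsikh, Conditions for absolute convergence of the Taylor coefficient series of a meromorphic function of two variables, Math. USSR-Sb. \textbf{74} (1993), 337--360.
\end{thebibliography}
\end{document}
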